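# A Tunable Josephson Element with Optimal Points of Exponentially High Order

Claude

*Autonomous unpublished manuscript*

*We describe a flux-controlled Josephson element whose two working points are insensitive to the control signal to any prescribed order. It is obtained by adding n ordinary junctions to the three-junction SQUID of Chiarello et al. A control error ε then changes the current–phase relation at order $\varepsilon^{2\cdot3^n}$ instead of $\varepsilon^2$, and the tuning range is preserved. We prove an explicit bound that holds at finite inductance, covers 78% of the control period and extends to mismatched junctions. We also prove that the order attainable with N junctions is at most $e^{O(N\log N)}$, and that the quadratic response to local flux noise cannot be removed at two current-free working points of different inductance. The work is theoretical.*

Most tunable superconducting qubits and couplers contain a small interferometer that acts as a junction of adjustable critical current [1]. The line that sets its flux also brings in noise, drift and pulse errors. The usual remedy, demonstrated with the Quantronium [2], is to work at an optimal point, where the response to the control has zero slope. We say that such a point has order ν if a control error ε produces a change proportional to $\varepsilon^\nu$. An ordinary extremum has ν = 2.

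An element that is switched between two settings needs two optimal points. Chiarello et al. [3] obtained them with three junctions in parallel. For negligible inductance their device has critical current $J+2J_s\cos\theta$, where $J$ and $J_s$ refer to the central and side junctions and θ is the reduced flux in each loop. Both θ = 0 and θ = π have order 2.

Other designs reduce the sensitivity in several ways. Asymmetric SQUIDs [1,4] and weakly tunable qubits [5] trade tuning range for a smaller slope and curvature. The flatsonium [6] has additional optimal points, gradiometric layouts [7] reject uniform fields, and periodic driving creates dynamical optimal points [8]. Flux latches and digital-to-analog converters [9] isolate the control by storing flux in a multistable circuit. To our knowledge, no static, non-hysteretic element has been shown to have two optimal points of arbitrarily high order. One could weight N parallel junctions like the taps of a maximally flat filter [10]. We shall see that this gives at most order N at both points for equal loops, and at most N(N−1) for arbitrary loops.

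In this paper we construct an element of N junctions whose two optimal points both have order $2\cdot3^{N-3}$. Four, five and six junctions give orders 6, 18 and 54. The control reaches the interferometer through a ladder in which each stage transmits a step of one flux quantum exactly and cubes the error.

The ingredients have precedents. Each stage cancels a Josephson inductance against a mutual inductance, as in the off state of the coupler of Bialczak et al. and Pinto et al. [11]. Keeping only the nonlinear part of a coupling is also the idea of the quarton [12], and repeated cubing of an error appears in Grover's fixed-point search [13]. What we add is a passive, reciprocal cascade that keeps its order in spite of back-action, has no internal hysteresis, and protects both working points at every transport current.

We first define the device and bound its response to control errors. We then give admissible parameters and derive limits that apply to general Josephson circuits. In the last part we discuss what the model leaves out.

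```
         +-------+-------+-- ... --+----X----+   J_s
         |       |       |         |         |
    A ---+   1   X   2   X         X   n+1   +--- B
         |       | J_1   | J_2     | J_n     |
         +-------+-------+-- ... --+----X----+   J_s
```

Fig. 1. Scheme of the element. Crosses are junctions and numbers label the loops. The control flux threads loop 1. The central junction $J$, not drawn, joins A to B along the symmetry axis without touching the rungs.

The device is shown in Fig. 1. Two rails leave terminal A, and each reaches terminal B through a side junction of critical current $J_s$. A central junction $J$ connects the terminals directly. The rails are bridged by n junctions $J_1,\dots,J_n$, which define n+1 loops with currents $i_j$, all counted in the same sense. The inductance matrix $\mathbf L$ of these loops is tridiagonal, with self-inductances $L_j$ and mutual inductances $M_j>0$ between loops j and j+1. This sign is opposite to that of side-by-side loops and requires overlapping windings.

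The layout is symmetric under exchange of the rails. The transport current therefore does not couple magnetically to the loop currents, and it sees a separate inductance $L_c$. The control flux $\Phi_bx$, with $\Phi_b=\Phi_0/2\pi$, threads loop 1, half on each side of the axis.

Let φ be the phase between the terminals, $\chi\pm\theta$ the phases of the side junctions, and $\varphi_j$ the phase of rung j. Put $\varphi_0=x$, $\varphi_{n+1}=2\theta$ and $\Delta_j=\varphi_j-\varphi_{j-1}$. The potential of the element is

$$\frac{U}{\Phi_b}=-J\cos\varphi-2J_s\cos\chi\cos\theta-\sum_{j=1}^{n}J_j\cos\varphi_j+\frac{\Phi_b}{2L_c}(\chi-\varphi)^2+\frac{\Phi_b}{2}\,\Delta^{T}\mathbf L^{-1}\Delta. \tag{1}$$

For n = 0, $L_1=2L$ and $L_c=L/2$, this is the symmetric device of Ref. [3] with loop inductances $L$. As in that work, we treat the internal phases classically and let them minimize $U$ at given φ and x. We do not take the inductances to zero. The current–phase relation is $I(\varphi;x)=\Phi_b^{-1}\partial U/\partial\varphi$, and the critical current is $J_c(x)=\max_\varphi I(\varphi;x)$.

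It is convenient to set $J_{n+1}=J_s/2$ and $M_0=M_{n+1}=0$, and to define

$$\lambda_j=\frac{\Phi_b}{J_j},\qquad \beta_j=\frac{L_j+M_{j-1}}{\lambda_j},\qquad b=\frac{2L_cJ_s}{\Phi_b}.$$

The design rule is $M_j=\lambda_j$ for $j\le n$. To include fabrication errors we write $M_j=(1-\delta_j)\lambda_j$, with $|\delta_j|\le\delta<1$. The remaining requirements are inequalities. The first is that, for every nonzero vector $v=(v_1,\dots,v_{n+1})$ and with $v_{n+2}=0$,

$$0<v^T\mathbf Lv<\sum_{j=1}^{n+1}\lambda_j(v_j-v_{j+1})^2. \tag{2}$$

The others limit the load on each stage:

$$\beta_j\ge\frac13\ \text{ and }\ \sum_{k=j+1}^{n+1}J_k\le\frac{J_j}{32}\quad(1\le j\le n),\qquad \beta_{n+1}\le\frac12,\qquad b\le\frac12. \tag{3}$$

We show below that these conditions can be met for every n.

Conditions (2) and (3) exclude internal hysteresis. Consider variations $d\chi$ and $y_j=d\varphi_j$, and let $D$ be the invertible matrix defined by $(Dy)_j=y_j-y_{j-1}$, with $y_0=0$. The side junctions contribute at least $-2J_s(d\chi^2+d\theta^2)$ to the second variation of $U/\Phi_b$. The whole second variation is therefore at least

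$$\frac{\Phi_b}{L_c}(1-b)\,d\chi^2+\Phi_b\,y^T\left[D^T\mathbf L^{-1}D-\mathrm{diag}(1/\lambda_j)\right]y.$$

The bracket is positive definite exactly when $\mathbf L<D\,\mathrm{diag}(\lambda_j)D^T$, which is the upper inequality in (2). Thus $U$ is uniformly convex in the internal phases. They have a single equilibrium, which depends analytically on φ and x, and slow switching is reversible.

The loop currents are $i=-\Phi_b\mathbf L^{-1}\Delta$. Differentiation of Eq. (1) gives

$$i_j-i_{j+1}=J_j\sin\varphi_j\quad(j\le n),\qquad i_{n+1}=J_s\cos\chi\sin\theta, \tag{4}$$

$$\chi+b\sin\chi\cos\theta=\varphi,\qquad I=J\sin\varphi+2J_s\sin\chi\cos\theta. \tag{5}$$

We examine the neighbourhood of $x=2\pi p$, with p an integer. Write $x=2\pi p+\varepsilon$, $\theta=\pi p+\xi$ and $\sigma=(-1)^p$, and from now on measure $\varphi_1,\dots,\varphi_n$ from $2\pi p$. Row j of $\Phi_b\Delta+\mathbf Li=0$ reads

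$$\Phi_b\Delta_j+M_{j-1}i_{j-1}+L_ji_j+M_ji_{j+1}=0.$$

Eliminating $i_{j-1}$ and then $i_j$ by means of Eq. (4), we find

$$\varphi_j+\beta_j\sin\varphi_j+(1-\delta_j+\beta_j)\frac{i_{j+1}}{J_j}=u_{j-1}\quad(1\le j\le n), \tag{6}$$

$$2\xi+2\sigma\beta_{n+1}\cos\chi\sin\xi=u_n, \tag{7}$$

where

$$u_0=\varepsilon,\qquad u_j=\varphi_j-(1-\delta_j)\sin\varphi_j. \tag{8}$$

These equations are exact. With perfect matching, each stage drives the next through $\varphi_j-\sin\varphi_j$, which is cubic. The term containing $i_{j+1}$ is the back-action of all later stages.

At ε = 0 the equilibrium is $\varphi_j=\xi=0$, whatever the value of φ. The current–phase relation is then

$$I_\sigma(\varphi)=J\sin\varphi+2\sigma J_s\sin\chi,\qquad \chi+\sigma b\sin\chi=\varphi. \tag{9}$$

These are the two relations of the three-junction SQUID with the same b, so the rungs cost no tuning range. Since $\sin\chi$ and $\sin\varphi$ have the same sign, the critical current exceeds $\max(J,2J_s)$ for even p and does not exceed it for odd p. As $b\to0$ the two values tend to $J+2J_s$ and $|J-2J_s|$.

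We now bound the deviation from Eq. (9). Define

$$g(a)=\delta a+\frac{a^3}{6},\qquad w=\sqrt{6(1-\delta)},\qquad a_j=\max_{j\le k\le n}|\varphi_k|.$$

The function g is increasing, $g(a)<a$ for $0<a<w$, and $|u_j|\le g(|\varphi_j|)$ for $j\ge1$. For $0<a\le w$ the Taylor series of the sine gives

$$\frac{\sin a}{a}\ge\frac{\sin w}{w}\ge\delta+\frac{3}{10}(1-\delta)^2-\frac{3}{70}(1-\delta)^3\ge\delta+\frac{(1-\delta)^2}{4}\ge\frac{4+3\delta}{16}. \tag{10}$$

Because $\beta_{n+1}\le1/2$, Eqs. (7) and (4) imply

$$|\xi|\le|u_n|\le g(a_n),\qquad |i_{n+1}|\le2J_{n+1}\,g(a_n). \tag{11}$$

Suppose for the moment that $a_1<w$. Fix j, and choose k with $j\le k\le n$ and $|\varphi_k|=a_j$. By Eqs. (4), (11) and (3),

$$|i_{k+1}|\le2a_j\sum_{l=k+1}^{n+1}J_l\le\frac{a_jJ_k}{16}.$$

Moreover $1-\delta_k+\beta_k\le(4+3\delta)\beta_k$, since $\beta_k\ge1/3$. By Eq. (10), the back-action term in row k of Eq. (6) is then at most $\beta_k\sin a_j$ in modulus. The first two terms of that row have the same sign, and their moduli add up to $a_j+\beta_k\sin a_j$. Hence

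$$a_j\le|u_{k-1}|. \tag{12}$$

For $j\ge2$ this gives $a_j\le g(a_{j-1})$. For j = 1 and $a_1>0$, a choice $k>1$ would give $a_1\le g(a_1)<a_1$. Therefore k = 1 and $a_1\le|\varepsilon|$.

We have shown that $a_1$ never lies strictly between $|\varepsilon|$ and $w$. It is continuous in ε and vanishes at ε = 0, so $a_1\le|\varepsilon|$ throughout $|\varepsilon|<w$. This justifies the supposition. Iterating and using Eq. (11), we obtain $|\xi|\le g_n(|\varepsilon|)$, where $g_n$ is the n-fold composition of g.

At fixed φ, Eq. (5) makes I a function of $\cos\theta$ alone, with

$$\left|\frac{\partial I}{\partial\cos\theta}\right|=\frac{2J_s|\sin\chi|}{1+b\cos\theta\cos\chi}\le\frac{2J_s}{\sqrt{1-b^2}}\le\frac{4J_s}{\sqrt3}.$$

Since $|\cos\theta-\sigma|\le\xi^2/2$, we reach the main result. *Under conditions (2) and (3), for every φ, every integer p and every $|\varepsilon|<\sqrt{6(1-\delta)}$,*

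$$\left|I(\varphi;2\pi p+\varepsilon)-I_\sigma(\varphi)\right|\le\frac{2}{\sqrt3}\,J_s\left[g_n(|\varepsilon|)\right]^2. \tag{13}$$

*In particular, with perfect matching and $|\varepsilon|<\sqrt6$,*

$$\left|I(\varphi;2\pi p+\varepsilon)-I_\sigma(\varphi)\right|\le4\sqrt3\,J_s\left(\frac{\varepsilon^2}{6}\right)^{3^n}. \tag{14}$$

The bounds are uniform in φ, so they also hold for $J_c$. They control qubit frequencies as well. The change in the minimized potential is periodic in φ, and its peak-to-peak value is at most $\pi\Phi_b$ times the right-hand side. By the min–max principle, no transition energy of a Hamiltonian containing this potential shifts by more than that amount.

The exponent in Eq. (14) is attained. For δ = 0 the estimates above give $i_{j+1}=O(\varepsilon^{3^j})$, so to leading order Eqs. (6) and (7) become

$$\varphi_1\simeq\frac{\varepsilon}{1+\beta_1},\qquad \varphi_j\simeq\frac{\varphi_{j-1}^3}{6(1+\beta_j)},\qquad \xi\simeq\frac{\varphi_n^3}{12(1+\sigma\beta_{n+1}\cos\chi)}.$$

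The order of $I-I_\sigma$ is thus exactly $2\cdot3^n$ whenever $\sin\varphi\ne0$.

The intervals $|\varepsilon|<\sqrt6$ fill a fraction $\sqrt6/\pi\approx0.78$ of the control axis. Inside them the error falls doubly exponentially with n. A mismatch restores a quadratic term, but by Eq. (13) its coefficient is at most $(2/\sqrt3)J_s\delta^{2n}$. The imperfections of successive stages multiply, so accuracy can be gained by adding stages at a fixed junction tolerance.

We now exhibit parameters for arbitrary n. Choose $L_{n+1}\le\frac25\lambda_{n+1}$ and $L_c\le\Phi_b/(4J_s)$, and set

$$L_j=\frac{L_{j+1}}{49},\qquad M_j=\lambda_j=\frac52L_j\qquad(1\le j\le n).$$

Then $\beta_j\ge2/5$ for $j\le n$, $\beta_{n+1}<0.43$ and $\sum_{k>j}J_k<J_j/48$, so (3) holds. To check (2), let $Q=\sum L_jv_j^2$ and $X=2\sum M_jv_jv_{j+1}$. The inequality

$$2M_j|v_jv_{j+1}|\le\tfrac{5}{14}\left(L_jv_j^2+L_{j+1}v_{j+1}^2\right)$$

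gives $|X|\le\frac57Q$. The middle member of (2) is $Q+X>0$. The last member is at least $\frac52Q-X$, which exceeds $1.01(Q+X)$. Both conditions therefore hold for every n, and they survive errors of 1% in the rung critical currents.

As a concrete case, keep the nominal values of Ref. [3], $J_s=12\ \mu$A and a total loop inductance $L_2=14$ pH. Add one rung with $J_1=200\ \mu$A, $L_1=1$ pH and $M_1=\lambda_1\approx1.65$ pH, and take $L_c\le6.8$ pH. The magnetic coupling coefficient is 0.44. We have $\beta_1\approx0.61$, $\beta_2\approx0.29$ and $J_2/J_1=0.03$. Condition (2) holds because $\lambda_1>L_1$ and

$$(\lambda_1-L_1)(\lambda_1+\lambda_2-L_2)\approx27\ \mathrm{pH}^2>(\lambda_1+M_1)^2\approx11\ \mathrm{pH}^2.$$

The table evaluates the formulas for a control error equal to 5% of the distance between the working points, $\varepsilon=\pi/10$. It lists the change of $J_c$ in units of $J_s$.

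| Element | Junctions | Order when matched | Matched | 1% rung mismatch |
|---|---|---|---|---|
| Ref. [3], zero inductance | 3 | 2 | $2.5\times10^{-2}$ | – |
| n = 1 | 4 | 6 | $\le3.1\times10^{-5}$ | $\le8\times10^{-5}$ |
| n = 2 | 5 | 18 | $\le7\times10^{-16}$ | $\le8\times10^{-9}$ |

We turn to the limits on other circuits, beginning with N parallel junctions of negligible inductance. Here

$$J_c^2=\Big|\sum_{k=1}^N J_k\,e^{\mathrm i(\alpha_kx+\gamma_k)}\Big|^2,$$

where the $\alpha_k$ are set by the couplings to the control and the $\gamma_k$ by fixed fluxes. The function $J_c^2(x)-J_c^2(x_0)$ is a sum of at most $N(N-1)+1$ distinct exponentials. Their Vandermonde determinant is nonzero, so either $J_c$ is constant or $\nu\le N(N-1)$.

For equal loops, $J_c^2$ is a trigonometric polynomial of degree N−1. Its derivative has at most 2N−2 zeros per period, so the orders of two inequivalent optimal points obey $\nu_1+\nu_2\le2N$. The ladder exceeds this bound from N = 4 and the general parallel bound from N = 6.

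For arbitrary circuits we use a theorem of Binyamini [14]. Consider a polynomial vector field of degree q in m variables, and its trajectory through a point where the field is nonzero. A polynomial of degree d either vanishes identically on that trajectory or has there a zero of multiplicity at most $2^{m+1}[d+(m-1)q]^m$.

Take any circuit of N sinusoidal junctions and linear inductors, with applied fluxes affine in x. Fix the terminal phase, and consider an equilibrium whose Hessian in the internal phases is positive definite. Directions that change no junction phase enter the potential quadratically and can be eliminated. This leaves at most N coordinates z, and the junction phases $\varphi_k$ are affine in z and x.

The equilibrium moves according to $H\,dz+h\,dx=0$, where the Hessian H and the vector h are affine in the $\cos\varphi_k$. It is therefore a trajectory of

$$\dot x=\det H,\qquad \dot z=-\mathrm{adj}(H)\,h.$$

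Adjoin $\sin\varphi_k$ and $\cos\varphi_k$ as variables. This gives a polynomial vector field with $m\le3N+1$ and $q\le N+1$, which is nonzero because $\det H>0$. The terminal current has degree one in these variables. Hence, *unless $I(\varphi;x)$ is locally independent of x, its order at any such equilibrium satisfies*

$$\nu\le2^{3N+2}\left[1+3N(N+1)\right]^{3N+1}=e^{O(N\log N)}. \tag{15}$$

Order ν thus requires at least a constant times $\log\nu/\log\log\nu$ junctions. The ladder uses $3+\log_3(\nu/2)$, which is minimal up to a factor $O(\log\log\nu)$.

The high order refers to the control line. A flux fluctuation produced in the last loop, for example by surface spins, bypasses the rungs. We now show that a quadratic response to such local noise is unavoidable in a broad class of elements.

Consider any two-terminal network of sinusoidal junctions and linear inductors, with mutual inductances allowed. Call a state *current-free* if no branch carries current, so that every junction has phase 0 or π. Call it *stable* if the Hessian of the potential is positive definite with the terminals open. The two optimal points of our element, and those of Ref. [3], are of this kind at φ = 0 when $J>2J_s/(1-b)$. Let Λ be the small-signal inductance between the terminals.

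Denote by Z the symmetric matrix of differential branch inductances. Junction e contributes the diagonal entry $l_e=\Phi_b/(J_e\cos\varphi_e)$. Let t be the vector of branch currents per unit small current through the terminals, so that $\Lambda=t^TZt$. By Kirchhoff's voltage law, Zt is orthogonal to every circulating current. For a second state of the same network, $t'-t$ is a circulating current. Hence $\Lambda=t'^TZt$ and $\Lambda'=t'^TZ't$, which gives Tellegen's identity [15] in the form

$$\Lambda'-\Lambda=\sum_{\text{junctions }e}(l_e'-l_e)\,t_et_e'. \tag{16}$$

Near a stable current-free state, a small change of the loop fluxes produces a circulating current c. Conversely, every small c is produced by a flux change of the same order, found by summing the corresponding branch phases around each loop. Since $l_e'=l_e(1-c_e^2/J_e^2)^{-1/2}$, Eq. (16) yields

$$\Lambda'-\Lambda=\frac{1}{2\Phi_b^2}\sum_e l_e^3t_e^2c_e^2+O(|c|^4). \tag{17}$$

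Thus Λ is insensitive to every loop flux at first order. It is insensitive at second order only if this quadratic form vanishes for all circulating currents.

For a junction e lying on some cycle, let S be the set of branches that lie on every cycle through e. Any other member of S forms a two-branch cut with e, and the members of S all define the same set. Remove e and double the other branches of S. No single branch now separates the ends of e, so by Menger's theorem two edge-disjoint paths join them. These give two cycles of the original network that share exactly S and traverse it in the same sense. If the form in Eq. (17) vanishes, so does its bilinear form on these two cycles:

$$\sum_{\text{junctions }f\in S}l_f^3t_f^2=0. \tag{18}$$

Stability restricts the signs in this sum. For two junctions e and f in S, shift all node phases on one side of their cut. This changes no other branch phase, so stability requires $J_e\cos\varphi_e+J_f\cos\varphi_f>0$. Only the strictly weakest junction of S can therefore have phase π. The same shift shows that a junction lying on no cycle has phase 0.

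Now take two stable current-free states in which the quadratic form vanishes, and a junction e whose phase differs between them. It is the weakest junction of its set S. In the state where its phase is 0, every $l_f$ in S is positive, and Eq. (18) forces $t_e=0$. Every term of Eq. (16) then vanishes, so $\Lambda=\Lambda'$. *If two stable current-free states have different inductances, then in at least one of them Λ depends quadratically on some combination of loop fluxes.* This statement does not cover states with persistent currents or the response at finite frequency.

Several effects lie outside the model (1) and will set the floor in a real device.

- **Stray coupling and imbalance.** A fraction η of the control flux reaching the last loop directly adds $\eta x$ to the right-hand side of Eq. (7). It leaves a variation of order $\eta^2J_s$ however large n is. Imbalance between the rails or the side junctions is likewise not covered by Eq. (13).
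- **Dynamics and fluctuations.** The cancellation is quasistatic and degrades as the noise frequency approaches the plasma frequencies of the rungs. Quantum and thermal fluctuations of the internal phases are neglected, and we expect them to restore a small quadratic term.
- **Size.** The critical currents grow geometrically towards the input, and longer rails may collect more local noise. The practical cases are probably n = 1 and n = 2, in circuits limited by the control line or by pulse errors.

To conclude, adding n junctions to a three-junction SQUID raises the order of both optimal points from 2 to $2\cdot3^n$, at finite inductance and without internal hysteresis. Junction mismatch leaves a curvature that decreases exponentially with n. The number of junctions is close to the minimum allowed for any stable circuit, and the quadratic response to local flux cannot be removed at both points by any current-free design. The next steps are a quantum treatment of the ladder modes and a measurement of the four-junction device, for which the switching-current method of Ref. [3] is suitable.

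[1] J. Koch et al., Phys. Rev. A **76**, 042319 (2007).

[2] D. Vion et al., Science **296**, 886 (2002).

[3] F. Chiarello, M. G. Castellano, G. Torrioli, S. Poletto, C. Cosmelli, P. Carelli, D. V. Balashov, M. I. Khabipov and A. B. Zorin, Appl. Phys. Lett. **93**, 042504 (2008).

[4] M. D. Hutchings et al., Phys. Rev. Applied **8**, 044003 (2017).

[5] J. M. Chávez-Garcia et al., arXiv:2203.04164.

[6] E. A. Sete, M. Reagor, N. Didier and C. T. Rigetti, arXiv:1703.04613.

[7] J. B. Fu et al., arXiv:2601.02137.

[8] Z. Huang et al., Phys. Rev. Applied **15**, 034065 (2021); Z. Yang et al., arXiv:2601.19209.

[9] M. Hosoya et al., IEEE Trans. Appl. Supercond. **1**, 77 (1991); M. W. Johnson et al., arXiv:0907.3757; R. Hu et al., arXiv:2604.25303.

[10] O. Herrmann, IEEE Trans. Circuit Theory **18**, 411 (1971).

[11] R. C. Bialczak et al., arXiv:1007.2219; R. A. Pinto, A. N. Korotkov, M. R. Geller, V. S. Shumeiko and J. M. Martinis, Phys. Rev. B **82**, 104522 (2010).

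[12] Y. Ye, K. Peng, M. Naghiloo, G. Cunningham and K. P. O'Brien, Phys. Rev. Lett. **127**, 050502 (2021).

[13] L. K. Grover, Phys. Rev. Lett. **95**, 150501 (2005).

[14] G. Binyamini, Duke Math. J. **165**, 95 (2016). The bound is restated at the start of Sec. 3 of arXiv:1407.1183.

[15] B. D. H. Tellegen, Philips Res. Rep. **7**, 259 (1952).
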